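\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\SU}{\mathrm{SU}_{n+1}}
\newcommand{\CP}{\mathbb{CP}^n}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\mathrm{Op}}

\title{Commutators and stable quantum ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Ben Ovadia, Ma and Rodriguez Hertz that small perturbations of Pauli--Schr\"odinger operators are classically and quantum ergodic. An elementary induction on commutators of diffeomorphisms of $\CP$ replaces the KAM theory on which their proof rests, and one closed geodesic replaces the central foliation.
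\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Ergodicity of the geodesic flow forces almost all Laplace eigenfunctions to equidistribute. This is quantum ergodicity (QE), due to Shnirelman \cite{Sh}, Colin de Verdi\`ere \cite{CdV} and Zelditch \cite{Ze}. Ma--Ma \cite{MaMa} proved a version for unitary flat bundles of growing rank, where the classical system is an isometric extension of the geodesic flow; see also Ceki\'c--Lefeuvre \cite{CL}. Ben Ovadia--Ma--Rodriguez Hertz \cite{BMR} then showed that, for spin Hamiltonians, both the ergodicity of this extension and QE survive small perturbations.

In this article we give a simpler proof of their theorem. The extension is not accessible, so the usual route to stable ergodicity is closed. The difficulty lies in the stable ergodicity of dense subgroups of $\SU$ acting on $\CP$, which \cite{BMR} takes from the work of Dolgopyat--Krikorian \cite{DK} and DeWitt \cite{DeW}. Our main observation is that this fact has a short direct proof.

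\subsection{QE}

We begin with the analytic statement.

\subsubsection{Geometric setup}

Let $X$ be a closed connected Riemannian manifold of dimension $d\geq2$, let $N=\CP$ with $n\geq1$, and let $\rho\colon\pi_1(X)\to\SU$ be a representation. Put
\begin{gather*}
F_p=\pi_1(X)\backslash\big(\widetilde X\times H^0(N,O(p))\big),\\
Z=\pi_1(X)\backslash(T^*\widetilde X\times N),\qquad M=\pi_1(X)\backslash(S^*\widetilde X\times N).
\end{gather*}
The spaces $Z$ and $M$ are written $q^*T^*X$ and $q^*S^*X$ in \cite{BMR}. We denote points of $Z$ by $(x,\xi,w)$ and give $Z$ the symplectic form $\omega_{T^*X}+2\pi c_1(O(1))$, where $c_1$ is the Chern form of the Fubini--Study metric. Let $G_t$ be the horizontal lift to $M$ of the geodesic flow $g_t$ on $S^*X$.

\subsubsection{Hamiltonians and their eigensections}

Let $S^m$ be the space of smooth functions on $Z$ such that, in flat charts, $|\partial_x^\alpha\partial_\xi^\beta\partial_w^\gamma A|\leq C_{\alpha\beta\gamma}\langle\xi\rangle^{m-|\beta|}$. Put $h=1/p$. The mixed quantization $Q(A)=\Op_h(T_A)$ of $A\in S^m$ is the Weyl quantization of its fibrewise Toeplitz quantization; see \S\ref{s:calculus}. We write $O_m(h^k)$ for operators of norm $O(h^k)$ from $H_h^{\ell+m}(X,F_p)$ to $H_h^\ell(X,F_p)$ for each $\ell\in\mathbb Z$, where $H_h^\ell$ is the semiclassical Sobolev space.

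A \emph{Hamiltonian} is a sequence of self-adjoint elliptic operators on the bundles $F_p$ of the form
\begin{equation}\label{e:P}
P_p=Q(\HH)+hQ(\HH_1)+O_2(h^2),\qquad \HH,\HH_1\in S^2,
\end{equation}
where $\HH$ is real and $\HH\geq C^{-1}|\xi|^2$ for large $|\xi|$. This includes the operators $\HH^{F_p}$ of \cite[\S3.2]{BMR}. Let $(u_{p,j})_j$ be an orthonormal basis of eigensections, with eigenvalues $\lambda_{p,j}$. Let $\psi_t^\HH$ be the Hamiltonian flow of $\HH$, and let $\langle A\rangle_c$ be the mean of $A$ for the Liouville measure of a regular level $\HH^{-1}(c)$.

\begin{theo}\label{t:QE}
Let $a<b$ and $J_p=\{j: a\leq\lambda_{p,j}\leq b\}$. Suppose that every $c\in[a,b]$ is a regular value attained by $\HH$, and that $\psi^\HH_t$ is ergodic on $\HH^{-1}(c)$. Then there are sets $\mathbb B_p\subset J_p$ with $|\mathbb B_p|/|J_p|\to1$ such that, for every $A\in S^0$,
\begin{equation}\label{e:QE}
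\lim_{p\to\infty}\ \max_{j\in\mathbb B_p}\big|\langle Q(A)u_{p,j},u_{p,j}\rangle-\langle A\rangle_{\lambda_{p,j}}\big|=0.
\end{equation}
\end{theo}

\subsection{Ergodic group actions and flows}

The next theorem is the heart of the proof. We regard $N$ as a submanifold of a Euclidean space and write $\|\cdot\|_k$ for the $C^k$ norm; see \S\ref{s:norms}. No invariant measure is assumed.

\begin{theo}\label{t:group}
There is $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. Let $\Gamma$ be a group of $C^{10}$ diffeomorphisms of $N$ such that for each $R\in\SU$ some $\gamma\in\Gamma$ satisfies $\|\gamma-R\|_{10}\leq\varepsilon_0$. Then every $\Gamma$-invariant Borel subset of $N$ has zero or full Lebesgue measure.
\end{theo}

From it we deduce stable ergodicity among all volume preserving flows, Hamiltonian or not.

\begin{theo}\label{t:flow}
Suppose that $g_t$ is Anosov and that $\rho$ has dense image. Let $\psi_t$ be a smooth flow on $M$ preserving a smooth volume. If the generator of $\psi_t$ is sufficiently $C^{11}$-close to that of $G_t$, then $\psi_t$ is ergodic.
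\end{theo}

\subsection{Main result}

Theorems \ref{t:QE} and \ref{t:flow} together give the theorem of Ben Ovadia, Ma and Rodriguez Hertz, in the following form.

\begin{theo}\label{t:main}
Suppose that $g_t$ is Anosov and that $\rho$ has dense image. Let $0<a<b$ and let $K\subset Z$ be an open set containing $\{a\leq|\xi|^2\leq b\}$. There is $\varepsilon>0$ such that the following holds for every Hamiltonian with
\[
\big\|\HH-|\xi|^2\big\|_{C^{12}(K)}\leq\varepsilon,\qquad \HH^{-1}([a,b])\subset K.
\]
The flow $\psi^\HH_t$ is ergodic on $\HH^{-1}(c)$ for every $c\in[a,b]$, and there are sets $\mathbb B_p\subset J_p$ with $|\mathbb B_p|/|J_p|\to1$ for which \eqref{e:QE} holds for all $A\in S^0$.
\end{theo}

\begin{remark}
To recover \cite[Theorem 1.4]{BMR}, start from any open $K\supset M$ and take a short interval $[a,b]$ around $1$. The test symbols there have $\langle A\rangle_c$ constant on $[a,b]$, and this constant is the mean of $A$ over $\HH^{-1}([a,b])$. The condition $\HH^{-1}([a,b])\subset K$ is implicit in \cite{BMR}, where the levels are identified with $M$. It is automatic for small $\varepsilon$ when $\HH$ is a polynomial of degree two in $\xi$, as it is for second order differential operators.
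\end{remark}

\subsection{An example}

Let $V(x,w)$ be a smooth real function on $\pi_1(X)\backslash(\widetilde X\times N)$. The operator $P_p=p^{-2}\Delta^{F_p}+T_V$ has symbol $|\xi|^2+V$, so Theorem \ref{t:main} applies when $V$ is small in $C^{12}$. In general the force depends on the spin variable $w$, and the flow does not project to $T^*X$.

\subsection{Comparison with related work}

The dynamical argument of \cite{BMR} constructs the perturbed central foliation and controls its holonomies in $C^k$. It then produces a holonomy-invariant volume by symplectic reduction and applies \cite{DK,DeW}. The method of \cite{DK} is a KAM scheme, which yields either a conjugacy to isometries or nonzero Lyapunov exponents, followed by Pesin theory. The recent extension to odd-dimensional spheres by DeWitt--Dolgopyat--Zhang \cite{DDZ} builds on that scheme and also assumes an invariant volume. We use none of these ingredients. On the analytic side, we need no resolvent estimates, functional calculus, local Weyl law or Egorov theorem.

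Besides textbook material, we quote two general theorems: the persistence of a compact normally hyperbolic manifold \cite{HPS}, and the theorem of Burns--Wilkinson on density points \cite{BW}. The latter takes the place of its predecessor by Pugh--Shub \cite{PS}, used in \cite{BMR}. Both are stated in \S\ref{s:flow}. As in \cite{BMR}, the plan is to reduce ergodicity to a holonomy action on $N$.

The induction in \S\ref{s:group} is modelled on the Solovay--Kitaev algorithm \cite{Ki}, with interpolation absorbing the loss of derivatives as in Nash--Moser schemes. Iterated commutators of diffeomorphisms were studied by Ghys \cite{Gh}, and ergodic properties of non-discrete groups by Rebelo \cite{Re}, among others. Holonomy along homoclinic orbits is an idea of Parry, developed by Ceki\'c and Lefeuvre; see \cite{Le}. Its perturbed version is the scattering map of Delshams--de la Llave--Seara \cite{DLS}, and Lemma \ref{l:phase} is a case of Fenichel's theory \cite{Fe}. The proof of Theorem \ref{t:QE} is a shortened form of the usual variance argument \cite[Chapter 15]{Zw}.

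\section{Quantization and quantum ergodicity}

In this section we derive the first order rules of the mixed calculus from the Toeplitz and Weyl calculi, and we prove Theorem \ref{t:QE}.

\subsection{The mixed calculus}\label{s:calculus}

For $f\in C^\infty(N)$, let $T_f$ be multiplication by $f$ followed by the orthogonal projection onto $H^0(N,O(p))$. Then $\|T_f\|\leq\sup|f|$ and $T_f^*=T_{\bar f}$. By \cite{BMS} or \cite[Theorem 7.4.1]{MM}, we have in operator norm
\begin{equation}\label{e:toep}
T_fT_g=T_{fg}+O(h),\qquad [T_f,T_g]=-ihT_{\{f,g\}}+O(h^2).
\end{equation}
By Banach--Steinhaus, the constants are at most $C\|f\|_{C^k}\|g\|_{C^k}$ for some $k$. The functional $f\mapsto\operatorname{tr}T_f$ is an $\SU$-invariant measure, so it equals $\operatorname{rk}F_p$ times the mean of $f$.

Fix a finite atlas of flat trivializations, a subordinate partition of unity $\phi_i$, and cutoffs $\varphi_i$ equal to $1$ near $\operatorname{supp}\phi_i$. For a matrix symbol $\sigma$, put $\Op_h(\sigma)=\sum_i\varphi_i\Op_h^w(\phi_i\sigma)\varphi_i$, where $\Op_h^w$ is the Weyl quantization on $\mathbb R^d$. We use the following facts \cite[Chapters 4, 9, 14]{Zw}. Symbols of order $m$ give operators $O_m(1)$, and the adjoint has principal symbol $\sigma^*$. Scalar cutoffs and changes of coordinates act on full symbols by expansions in scalar differential operators. In a chart, a product has symbol
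\begin{equation}\label{e:weyl}
\sigma\tau+\tfrac h{2i}(\partial_\xi\sigma\cdot\partial_x\tau-\partial_x\sigma\cdot\partial_\xi\tau)+O(h^2).
\end{equation}
The estimates come from integration by parts and the Cotlar--Stein lemma. They therefore involve only operator norms of derivatives of the symbols, and not the rank; compare \cite{MaMa}.

Let $D_p=(2\pi h)^{-d}\operatorname{rk}F_p$, and let $\mu$ be the Liouville measure of $Z$, normalized to give the fibres $N$ mass one.

\begin{lemma}\label{l:calc}
We have $Q(1)=\mathrm{Id}$. Uniformly for $A$ and $B$ in bounded subsets of $S^m$ and $S^{m'}$, we have $Q(A)=O_m(1)$ and
\begin{gather}
Q(A)^*=Q(\bar A)+O_m(h),\qquad Q(A)Q(B)=Q(AB)+O_{m+m'}(h),\label{e:prod}\\
[Q(A),Q(B)]=-ihQ(\{A,B\})+O_{m+m'}(h^2).\label{e:comm}
\end{gather}
If $A\in C_c^\infty(Z)$, then
\begin{equation}\label{e:trace}
\Tr\big[Q(A)+O_{-d-1}(h)\big]=D_p\Big(\int_ZA\,d\mu+O(h)\Big).
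\end{equation}
\end{lemma}

\begin{proof}
In a flat chart, $\partial_x$ and $\partial_\xi$ commute with $A\mapsto T_A$. So $T_A$ is a symbol of order $m$, and \eqref{e:toep} holds for $T_A,T_B$ with remainders that are symbols of order $m+m'$. The transition matrices are constant elements of $\SU$, under which $T$ is equivariant. Hence in any flat chart $Q(A)$ has full symbol $T_A+hT_{A'}+O(h^2)$ with $A'\in S^m$. This gives \eqref{e:prod}.

In the symbol of the commutator, $h[T_{A'},T_B]$ and $h[T_A,T_{B'}]$ are $O(h^2)$ by \eqref{e:toep}. Up to $O(h^2)$, the term $[T_A,T_B]$ gives the fibre part of $-ihT_{\{A,B\}}$, and the first order term of \eqref{e:weyl} gives the base part. This proves \eqref{e:comm}.

Integrating the kernel over the diagonal gives $\Tr Q(A)=D_p\int A\,d\mu$. By Fourier series in charts, the inclusion $H_h^{d+1}\to L^2$ has trace norm at most $C\operatorname{rk}F_p\sum_{k\in\mathbb Z^d}\langle hk\rangle^{-d-1}=O(D_p)$. This proves \eqref{e:trace}.
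\end{proof}

\subsection{Quantum ergodicity}

\begin{proof}[Proof of Theorem \ref{t:QE}]
Write $\lambda_j=\lambda_{p,j}$ and $\nu_j(A)=\langle Q(A)u_{p,j},u_{p,j}\rangle$.

We first count eigenvalues. The polynomial $q(\lambda)=(\lambda-a)(b-\lambda)$ satisfies $q\leq C\mathbf 1_{[a,b]}$. Fix a nonzero real $B\in C_c^\infty(Z)$ supported in $\{a<\HH<b\}$. By \eqref{e:P}, \eqref{e:prod} and \eqref{e:trace},
\[
C\|Q(B)\|^2|J_p|\geq\Tr\big[Q(B)^*q(P_p)Q(B)\big]=D_p\Big(\int q(\HH)B^2\,d\mu+O(h)\Big).
\]
The integral is positive, so $D_p\leq C|J_p|$ for large $p$.

Next, Lemma \ref{l:calc} gives three estimates, the first two uniform in $j\in J_p$:
\begin{align}
\nu_j\big((\HH-\lambda_j)B\big)&=O(h)&&\text{for $B$ in a bounded subset of $S^{-2}$},\label{e:1}\\
\nu_j\big(\{\HH,B\}\big)&=O(h)&&\text{for }B\in C_c^\infty(Z),\label{e:2}\\
\textstyle\sum_j|\nu_j(B)|^2&\leq D_p\big(\|B\|^2_{L^2(\mu)}+O(h)\big)&&\text{for }B\in C_c^\infty(Z).\label{e:3}
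\end{align}
Indeed, $Q(B)(P_p-\lambda_j)u_{p,j}=0$, the diagonal entries of $[P_p,Q(B)]$ vanish, and the sum in \eqref{e:3} is at most $\Tr[Q(B)^*Q(B)]$.

Let $A\in S^0$ and $e_{p,j}(A)=\nu_j(A)-\langle A\rangle_{\lambda_j}$. For small $\eta>0$, choose a smooth $\chi\colon\mathbb R\to[0,1]$ equal to $1$ near $[a,b]$ and supported in $(a-\eta,b+\eta)$. Put
\[
B=\chi(\HH)\big(A-\langle A\rangle_\HH\big),\qquad B_T=\frac1T\int_0^TB\circ\psi^\HH_t\,dt.
\]
For $\lambda\in[a,b]$, the quotients $(A-\langle A\rangle_\lambda-B)/(\HH-\lambda)$ form a bounded subset of $S^{-2}$. Also $B-B_T=\{\HH,B'\}$, where $B'=\int_0^T(t/T-1)B\circ\psi^\HH_t\,dt$. Thus \eqref{e:1} and \eqref{e:2} give $e_{p,j}(A)=\nu_j(B_T)+O(h)$ for fixed $\eta$ and $T$. By \eqref{e:3},
\[
\limsup_{p\to\infty}\frac1{|J_p|}\sum_{j\in J_p}|e_{p,j}(A)|^2\leq C\|B_T\|_{L^2(\mu)}^2.
\]
Let $T\to\infty$. The levels $c\in[a,b]$ contribute $o(1)$ to the right side by the ergodic theorem and dominated convergence, and the other levels contribute $O(\eta)$. Hence the left side is zero.

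Finally, fix $\chi_0\in C_c^\infty(Z)$ equal to $1$ near $\HH^{-1}([a,b])$. By \eqref{e:1}, $e_{p,j}(A)=e_{p,j}(\chi_0A)+O(h)$. The functionals $e_{p,j}$ are equicontinuous on the separable space of smooth functions supported in $\operatorname{supp}\chi_0$. So it suffices to obtain \eqref{e:QE} for a dense sequence $(A_k)$ in this space. The mean $m_p$ of
\[
s_{p,j}=\sum_k2^{-k}\min\big(1,|e_{p,j}(A_k)|\big)
\]
over $j\in J_p$ tends to zero. By Markov's inequality, the sets $\mathbb B_p=\{j\in J_p:s_{p,j}\leq\sqrt{m_p}\}$ have the required properties.
\end{proof}

\section{Perturbations of the $\SU$-action}\label{s:group}

In this section we prove Theorem \ref{t:group}. We show that $\Gamma$ can move any point arbitrarily close to any other with bounded distortion. Conjugates of one small element of $\Gamma$ provide steps in every direction, and these steps improve the accuracy. A commutator of two steps is then a much smaller element, with which we start again.

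\subsection{Norms}\label{s:norms}

Identify $N$ with the set of rank one orthogonal projections in the Euclidean space $E$ of Hermitian matrices of size $n+1$. Then $\SU$ acts by linear isometries of $E$, and transitively on the unit tangent vectors of $N$. We view maps of $N$ as $E$-valued functions, with $C^k$ norms $\|\cdot\|_k$. Distances $|\cdot|$ and Lipschitz constants are those of $E$. In this section, $C$, $c$ and the implied constants depend only on $n$.

We use the standard inequalities \cite[Appendix A]{Ho}
\begin{gather}
\|\phi\|_j\leq C\|\phi\|_0^{1-j/10}\|\phi\|_{10}^{j/10}\qquad(0\leq j\leq10),\label{e:interp}\\
\|\phi\circ f\|_{10}\leq C\big(\|\phi\|_{10}+\|\phi\|_1\|f\|_{10}\big),\qquad\|f^{-1}\|_{10}\leq C\|f\|_{10},\label{e:tame}
\end{gather}
for $\phi\colon N\to E$ and diffeomorphisms $f$ with $\Lip(f),\Lip(f^{-1})\leq10$. The bounds \eqref{e:tame} follow from the chain rule by interpolating between $C^1$ and $C^{10}$. They imply $\|f_1f_2\|_{10}\leq C(\|f_1\|_{10}+\|f_2\|_{10})$ for two such diffeomorphisms.

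\subsection{A lower bound for brackets}

The following lemma keeps the commutators from being too small.

\begin{lemma}\label{l:bracket}
Let $\mathcal V$ be a family of $C^2$ vector fields on $N$ of length at most $2$. Suppose that for each unit vector $e\in T_wN$ some $V\in\mathcal V$ satisfies $\langle V(w),e\rangle>1/2$. Then $\|[V,V']\|_0\geq c$ for some $V,V'\in\mathcal V$.
\end{lemma}

\begin{proof}
By compactness we may assume that $\mathcal V$ is finite. Let $\beta=\max\|[V,V']\|_0$. Choose $V_0\in\mathcal V$ and a point where $|V_0|>1/2$. Since $\chi(N)=n+1\neq0$, the field $V_0$ vanishes at some other point. Join the first point to the second by a geodesic $w(t)$, $0\leq t\leq\ell$, of speed $1/2$, with $\ell\leq C$.

By hypothesis, $\dot w(t)$ is interior to the convex hull of the vectors $V(w(t))$. Using a partition of unity in $t$, we can therefore write $\dot w(t)=W_t(w(t))$ for a smooth path $W_t$ of convex combinations of $\mathcal V$. Take a unit covector $\zeta_0$ at $w(0)$ with $\zeta_0(V_0)>1/2$, and transport it by the flow of $W_t$ to a covector $\zeta_t$ at $w(t)$. For every $V\in\mathcal V$,
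\[
\Big|\frac d{dt}\zeta_t(V)\Big|=\big|\zeta_t([W_t,V])\big|\leq\beta|\zeta_t|.
\]
Since $|\zeta_t|\leq2\max_V\zeta_t(V)$, we get $|\zeta_t|\leq4+2\beta\int_0^t|\zeta_s|\,ds$, and so $|\zeta_t|\leq4e^{2\beta t}$. As $\zeta_\ell(V_0)=0$, it follows that $1/2\leq\beta\int_0^\ell|\zeta_t|\,dt\leq2(e^{2\beta\ell}-1)$. This bounds $\beta$ from below.
\end{proof}

\subsection{Induction on scales}

We say that a group $\Gamma$ of $C^{10}$ diffeomorphisms of $N$ has property $\mathsf P(r,\kappa)$ if the following two conditions hold.
\begin{enumerate}
\item[(a)] For all $R\in\SU$ and $w\in N$ there is $\gamma\in\Gamma$ with
\[
|\gamma(w)-Rw|\leq r,\qquad\Lip(\gamma-R)\leq\kappa,\qquad\|\gamma\|_{10}\leq r^{-2}.
\]
\item[(b)] There is $f\in\Gamma$ with $r^3\leq\|f-\id\|_0\leq r^{3/2}$ and $\|f\|_{10}\leq r^{-2}$.
\end{enumerate}

\begin{prop}\label{p:step}
Let $\kappa\leq1/10$ and let $r>0$ be small in terms of $n$. Then $\mathsf P(r,\kappa)$ implies $\mathsf P(\delta,\kappa+r^{1/4})$ for some $0<\delta\leq r^{3/2}$.
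\end{prop}

\begin{proof}
Take $f$ as in (b) and put $\delta=\|f-\id\|_0$. If $\|s-\id\|_0\leq2\delta$ and $\|s\|_{10}\leq Cr^{-2}$, then \eqref{e:interp} and $\delta\geq r^3$ give
\begin{equation}\label{e:small}
\|s-\id\|_j\leq C\delta(\delta r^2)^{-j/10}\leq C\delta r^{-j/2}\qquad(j=1,2).
\end{equation}
This applies to $s=f$. In particular $\Lip(f-\id)\leq Cr$. All diffeomorphisms below are bi-Lipschitz with constant at most $10$, so \eqref{e:tame} applies to them.

\emph{Step 1: steps in every direction.} We claim that for each unit vector $e\in T_wN$ there is $s=s_{w,e}\in\Gamma$ with
\begin{equation}\label{e:steps}
\|s-\id\|_0\leq2\delta,\qquad\|s\|_{10}\leq Cr^{-2},\qquad|s(w)-w-\delta e|\leq\delta/5.
\end{equation}
Choose $w_0$ with $|f(w_0)-w_0|=\delta$. Then $f(w_0)-w_0=\delta e_0+O(\delta^2)$ for a unit vector $e_0\in T_{w_0}N$. Choose $R$ sending $(w_0,e_0)$ to $(w,e)$, let $\gamma$ be given by (a) for $R$ and $w_0$, and put $s=\gamma f\gamma^{-1}$. The first two bounds follow from $\Lip(\gamma)\leq2$ and \eqref{e:tame}.

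For the third, let $z=\gamma^{-1}(w)$, so that $|z-w_0|\leq2r$. By \eqref{e:small}, $f(z)-z=\delta e_0+O(\delta r^{1/2})$. Moreover $s(w)-w=\gamma(f(z))-\gamma(z)$ differs from $R(f(z)-z)$ by at most $\kappa\delta$. Hence $|s(w)-w-\delta e|\leq\kappa\delta+C\delta r^{1/2}\leq\delta/5$, as claimed. Every $s_{w,e}$ satisfies \eqref{e:small}.

\emph{Step 2: condition \textup{(a)} at scale $\delta$.} Given $R$ and $w$, let $\gamma_0$ be given by (a). Put $w_i=\gamma_i(w)$ and $\Delta_i=|Rw-w_i|$. As long as $\Delta_i>\delta$, choose a unit vector $e_i\in T_{w_i}N$ with $Rw-w_i=\Delta_ie_i+O(\Delta_i^2)$, and set $\gamma_{i+1}=s_{w_i,e_i}\gamma_i$. By \eqref{e:steps} and $\Delta_i\leq r$,
\[
\Delta_{i+1}\leq\Delta_i-\delta+C\delta r+\delta/5\leq\Delta_i-\delta/2.
\]
So the process stops after $m\leq2r/\delta$ steps, with $\Delta_m\leq\delta$.

We have $\gamma_{i+1}-\gamma_i=(s_{w_i,e_i}-\id)\circ\gamma_i$. By \eqref{e:small} and induction on $i\leq m$,
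\[
\Lip(\gamma_i-R)\leq\kappa+Ci\delta r^{-1/2}\leq\kappa+r^{1/4}.
\]
By \eqref{e:tame} and \eqref{e:small},
\[
\|\gamma_{i+1}\|_{10}\leq(1+C\delta r^{-1/2})\|\gamma_i\|_{10}+Cr^{-2}.
\]
Since $m\delta r^{-1/2}\leq1$, this gives $\|\gamma_m\|_{10}\leq C(m+1)r^{-2}\leq C(r\delta)^{-1}\leq\delta^{-2}$.

\emph{Step 3: condition \textup{(b)} at scale $\delta$.} For a map $s$ from Step 1, let $v=s-\id$ and let $V$ be the tangential part of $v$. The normal part $v-V$ is a smooth function of $(w,V(w))$ that vanishes to second order at $V=0$. Hence $\|v-V\|_1\leq C\delta^2r^{-1/2}$. For a second such map $s'$, Taylor's formula and \eqref{e:small} give
\[
v\circ s'-v=dv(V')+O(\delta^3r^{-1})=dV(V')+O(\delta^2r^{1/2}).
\]
Subtracting the same formula with $s$ and $s'$ exchanged, we obtain
\begin{equation}\label{e:bracket}
ss'-s's=(v\circ s'-v)-(v'\circ s-v')=[V',V]+O(\delta^2r^{1/2}).
\end{equation}
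By \eqref{e:steps}, Lemma \ref{l:bracket} applies to the fields $V/\delta$. So we can choose $s,s'$ with $\|[V',V]\|_0\geq c\delta^2$. On the other hand, \eqref{e:small} gives $\|[V',V]\|_0\leq C\delta^2r^{-1/2}\leq C\delta^{5/3}$. The commutator $f'=ss'(s's)^{-1}$ has $\|f'-\id\|_0=\|ss'-s's\|_0$. By \eqref{e:bracket} and \eqref{e:tame},
\[
\delta^3\leq\|f'-\id\|_0\leq\delta^{3/2},\qquad\|f'\|_{10}\leq Cr^{-2}\leq\delta^{-2}.\qedhere
\]
\end{proof}

\subsection{Ergodicity of the action}

\begin{proof}[Proof of Theorem \ref{t:group}]
Let $r_0$ be small and put $\varepsilon_0=r_0^3$. Then $\mathsf P(r_0,r_0)$ holds: (a) is immediate, and for (b) we approximate an $R$ with $\|R-\id\|_0=r_0^2$. Proposition \ref{p:step} gives $\mathsf P(r_j,\kappa_j)$ for all $j$, with $r_{j+1}\leq r_j^{3/2}$ and $\kappa_j\leq r_0+\sum_ir_i^{1/4}\leq1/10$. Thus for all $w,w'\in N$ and $t>0$, some $\gamma\in\Gamma$ is $2$-bi-Lipschitz and satisfies $|\gamma(w)-w'|\leq t$.

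Let $A$ be an invariant set with a density point $w$. The map $\gamma$ sends $A\cap B(w,t)$ into $A\cap B(w',3t)$, so the latter set has measure at least $ct^{2n}$ for small $t$. Hence no $w'$ is a density point of $N\setminus A$, and $A$ has full measure.
\end{proof}

\section{Stable ergodicity of the flow}\label{s:flow}

In this section we prove Theorems \ref{t:flow} and \ref{t:main}. We assume that $g_t$ is Anosov and that $\rho$ has dense image. The notation $\psi\to G$ means $C^{11}$ convergence of the generators.

\subsection{The unperturbed flow}

Put $Y=S^*X$. A volume preserving Anosov flow on a connected manifold has periodic orbits and local product structure, and its weak stable and weak unstable leaves are dense \cite{FH}. Fix a periodic point $y_0$ and a small transversal disc $\Sigma$ through it. Choose coordinates $(\alpha,\beta)$ on $\Sigma$ in which the local unstable and stable manifolds of the return map are the axes $\{\beta=0\}$ and $\{\alpha=0\}$.

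Let $B^u,B^s$ be small balls about $0$ in these axes. With adapted norms, the return map on $\overline{B^s}$ and its inverse on $\overline{B^u}$ have derivatives of norm less than some $\theta<1$. The weak leaves of $y_0$ are
\[
W_0^u=\{g_t(\alpha,0):t>0,\ \alpha\in B^u\},\qquad W_0^s=\{g_{-t}(0,\beta):t>0,\ \beta\in B^s\}.
\]
A \emph{homoclinic segment} is an orbit segment from $B^u\times\{0\}$ to $\{0\}\times B^s$. Closing it inside $\Sigma$ gives a loop at $y_0$.

\begin{lemma}\label{l:loops}
These loops generate $\pi_1(Y,y_0)$. Consequently their holonomies in the flat bundle $M\to Y$ generate a dense subgroup of $\SU$.
\end{lemma}

\begin{proof}
Let $\widehat Y\to Y$ be the connected covering associated with the subgroup they generate, and let $\widehat\Sigma$ be the lift of $\Sigma$ through the base point. Lift the points of $W_0^u$ and $W_0^s$ by following orbits from $\widehat\Sigma$, forward and backward respectively. By the definition of $\widehat Y$, a lift of the first kind and a lift of the second kind of the same point coincide. Since $W_0^u\cap W_0^s$ is dense in each of the two leaves for its leaf topology, both lifts are single valued and continuous along the leaves.

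In a small product box, every plaque of $W_0^u$ meets every plaque of $W_0^s$, so all these plaques lift to one sheet. By density these sheets agree on overlapping boxes. They define a section of $\widehat Y\to Y$, so the covering is trivial. The second assertion follows because $\pi_1(Y)\to\pi_1(X)$ is onto.
\end{proof}

Trivialize $M$ flatly over $\Sigma$. Along a segment from $\Sigma$ to $\Sigma$, the transit map of $G_t$ is the product of the transit map of $g_t$ and the holonomy $R\in\SU$ of the corresponding loop. The transit map of $\psi_t$ converges to it in $C^{11}$ as $\psi\to G$.

\subsection{The perturbed flow}

The map $G_1$ is partially hyperbolic, and it is isometric on its centre bundle, which is spanned by the flow direction and the fibres. Its strong leaves are the horizontal lifts of those of $g_t$. So for $\psi$ near $G$ the map $\psi_1$ is partially hyperbolic, with centre rates as close to $1$ as we wish. In particular it is centre bunched in the sense of \cite{BW}.

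We use three classical facts about its strong stable and unstable foliations \cite{BP,HPS}. Local leaves depend continuously, in the $C^1$ topology, on the point and on $\psi$. Two points whose forward orbits converge exponentially, at a rate faster than all centre rates, lie on one strong stable leaf, and symmetrically for backward orbits. Holonomies between transversals preserve null sets.

Write $z\sim z'$ if $z$ and $z'$ are joined by finitely many arcs, each in an orbit or a strong leaf of $\psi_t$.

Let $F$ be the return map of $\psi_t$ near $\{y_0\}\times N$. When $\psi=G$, it acts isometrically on this invariant manifold, which is therefore normally hyperbolic of every order. We apply the persistence theorem \cite[Theorem 4.1]{HPS}:

\smallskip
\emph{If a $C^k$ diffeomorphism is $k$-normally hyperbolic at a compact invariant manifold, then every $C^k$-close diffeomorphism has a nearby compact invariant manifold. This manifold and its local stable and unstable manifolds are $C^k$-close to the original ones.}
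\smallskip

We take $k=11$, and take the balls $B^u,B^s$ small enough for this theorem. The local stable and unstable manifolds of the perturbed invariant manifold are then parametrized by embeddings
\[
\iota^s\colon\overline{B^s}\times N\to\Sigma\times N,\qquad\iota^u\colon\overline{B^u}\times N\to\Sigma\times N,
\]
which converge in $C^{11}$ to the inclusions as $\psi\to G$. We choose them so that $\iota^s(0,\cdot)=\iota^u(0,\cdot)=\iota$, where $\iota\colon N\to\Sigma\times N$ parametrizes the invariant manifold.

\begin{lemma}\label{l:phase}
After a reparametrization that leaves $\iota$ unchanged, $\iota^s$ and $\iota^u$ converge in $C^{10}$ to the inclusions and satisfy
\[
\iota^s(\beta,w)\sim\iota(w)\sim\iota^u(\alpha,w)\qquad\text{for all }\alpha,\beta,w.
\]
\end{lemma}

\begin{proof}
We treat $\iota^s$; for $\iota^u$, reverse time. In the coordinates $\iota^s$, the map $F$ becomes a self-map $\Phi$ of $\overline{B^s}\times N$. It preserves $\{0\}\times N$, where it acts by a diffeomorphism $f$. Fix $L>1$ with $\theta^{1/11}L^{21}<1$. For $\psi$ near $G$, the derivatives of $\Phi$ and $f^{-1}$ have norm at most $L$, and $\Phi$ multiplies $|\beta|$ by at most $\theta$.

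Let $\pi(\beta,w)=w$ and $\Omega_j=f^{-j}\pi\Phi^j$. The distance from $\pi\Phi(\beta,w)$ to $f(w)$ is at most $L|\beta|$. This and the chain rule give
\[
\|\Omega_{j+1}-\Omega_j\|_0\leq C(\theta L)^j,\qquad\|\Omega_j\|_{11}\leq C(j+1)^{11}L^{22j}.
\]
By interpolation, $\|\Omega_{j+1}-\Omega_j\|_{10}\leq C(j+1)^{10}(\theta^{1/11}L^{21})^j$. So $\Omega_j$ converges in $C^{10}$ to a map $\Omega$, uniformly in $\psi$. Each $\Omega_j$ tends to $\pi$ as $\psi\to G$, hence so does $\Omega$.

We have $\Omega(0,w)=w$ and $\Omega\Phi=f\Omega$. Thus $\Phi^j(0,\Omega z)=(0,\Omega\Phi^jz)$, which is within $C\theta^j$ of $\Phi^jz$. The differences of the return times along these two orbits are then $O(\theta^j)$. After a time shift, the $\psi_t$-orbits of $\iota^s(z)$ and $\iota(\Omega z)$ therefore converge at an exponential rate independent of $\psi$. Hence $\iota^s(z)\sim\iota(\Omega z)$ for $\psi$ near $G$. Now precompose $\iota^s$ with the inverse of the diffeomorphism $(\beta,w)\mapsto(\beta,\Omega(\beta,w))$.
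\end{proof}

\subsection{Reduction to an action on $N$}

Let $\Gamma_\psi$ be the group of $C^{10}$ diffeomorphisms $\gamma$ of $N$ such that $\iota(\gamma w)\sim\iota(w)$ for all $w$.

\begin{prop}\label{p:reduce}
For $\psi$ near $G$, the group $\Gamma_\psi$ satisfies the hypothesis of Theorem \ref{t:group}.
\end{prop}

\begin{proof}
Fix a homoclinic segment from $(\alpha_0,0)$ to $(0,\beta_0)$, with holonomy $R$. Let $\Psi$ be the transit map of $\psi_t$ along it. For $w\in N$, consider the equation
\[
\Psi\big(\iota^u(\alpha,w)\big)=\iota^s(\beta,w')
\]
in the unknowns $(\alpha,\beta,w')$. When $\psi=G$ it has the solution $(\alpha_0,\beta_0,Rw)$, which is nondegenerate because $W_0^u$ and $W_0^s$ are transverse. By the implicit function theorem and compactness of $N$, for $\psi$ near $G$ there is a solution with $w'=\gamma(w)$, and $\gamma\to R$ in $C^{10}$ as $\psi\to G$. By Lemma \ref{l:phase}, $\gamma\in\Gamma_\psi$.

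By Lemma \ref{l:loops} and compactness, there are finitely many words in homoclinic holonomies that are $\varepsilon_0/2$-dense in $\SU$ for $\|\cdot\|_{10}$. Composition and inversion of $C^{10}$ diffeomorphisms are continuous. So for $\psi$ near $G$, the same words in the maps $\gamma$ differ from these by at most $\varepsilon_0/2$.
\end{proof}

\subsection{Ergodicity of the flow}

Call a set $s$-saturated if it is a union of strong stable leaves, and $u$-saturated if it is a union of strong unstable leaves. We use the following theorem of Burns--Wilkinson \cite[Theorem 5.1]{BW}:

\smallskip
\emph{For a $C^2$, centre bunched, partially hyperbolic diffeomorphism, suppose that a measurable set agrees modulo null sets both with an $s$-saturated set and with a $u$-saturated set. Then its set of Lebesgue density points is $s$-saturated and $u$-saturated.}
\smallskip

\begin{proof}[Proof of Theorem \ref{t:flow}]
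Consider the immersion
\[
I(t,\alpha,w)=\psi_t\big(\iota^u(\alpha,w)\big),\qquad(t,\alpha,w)\in\mathbb R\times B^u\times N.
\]
When $\psi=G$, its image is the preimage of the dense leaf $W_0^u$. So every local strong stable leaf meets it transversally, in complementary dimension. By compactness of $M$, this remains true for $\psi$ near $G$.

Let $A$ be a measurable $\psi_t$-invariant set. Its indicator function is an almost everywhere limit of forward Birkhoff limits of continuous functions, and these are constant on strong stable leaves. The same holds for backward limits and strong unstable leaves. This is the Hopf argument, and it shows that the Burns--Wilkinson theorem applies to $A$ and to $M\setminus A$. Their sets of density points, $A_1$ and $A_2$, are disjoint, Borel and flow invariant. So they are unions of $\sim$-classes.

The sets $\iota^{-1}(A_1)$ and $\iota^{-1}(A_2)$ are thus disjoint and $\Gamma_\psi$-invariant. By Proposition \ref{p:reduce} and Theorem \ref{t:group}, one of them is null, say the first. By Lemma \ref{l:phase},
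\[
I^{-1}(A_1)=\mathbb R\times B^u\times\iota^{-1}(A_1),
\]
which is null. Each point of $M$ has a neighbourhood smoothly foliated by transversals that the stable holonomy maps into a small piece of the image of $I$. Since $A_1$ is $s$-saturated, it is null in each of these transversals. By Fubini's theorem $A_1$ is null, and so is $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $0<\eta<a$ such that $K$ contains the shell $\{a-\eta\leq|\xi|^2\leq b+\eta\}$. For small $\varepsilon$, every level $\HH^{-1}(c)$ with $c\in[a,b]$ lies in this shell, where the radial derivative of $\HH$ is positive. The level is therefore regular, and it is a radial graph over $M$, uniformly $C^{12}$-close to $\{|\xi|=\sqrt c\}$.

Project it radially to $M$ and divide the Hamiltonian vector field by $2\sqrt c$. The resulting field preserves a smooth volume, namely the image of the Liouville measure. As $\varepsilon\to0$, it converges in $C^{11}$ to the generator of $G_t$, uniformly in $c$. Theorem \ref{t:flow} gives ergodicity on each level, and Theorem \ref{t:QE} gives the remaining assertion.
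\end{proof}

\end{document}
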